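\documentclass[12pt]{article}
\usepackage{theorem}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\upshape}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}}

\newcommand{\qed}{\nopagebreak\par\hspace*{\fill}$\square$\par\vskip2mm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\II}{{\mathbb I}}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
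\newcommand{\br}[1]{\langle #1\rangle}

\title{From unimodular rows to groups of unimodular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Kallen has shown that the first rows of unimodular two by $n$ matrices
form a subgroup of his orbit group, and has conjectured that the orbits of these
matrices form a group themselves. We prove the conjecture, and extend both
statements to any number of rows, assuming only a stable range condition.
We also find exactly when the bound in his theorem can be raised by one.
The method is patching in the Steinberg group, along a localization of small
stable rank.
\end{abstract}

\section{The sequence of orbit sets}
Let $A$ be a commutative ring of stable range dimension at most $d$, for instance
a noetherian ring of Krull dimension $d$. For $1\leq l<m\leq n-2$ there is an
exact sequence of pointed sets
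\begin{equation}\label{seq}
\frac{\Um_{m-l,n-l}(A)}{E_{n-l}(A)}\longrightarrow
\frac{\Um_{m,n}(A)}{E_n(A)}\xrightarrow{\ \Row_l\ }
\frac{\Um_{l,n}(A)}{E_n(A)}.
\end{equation}
We prove four things about it.
\begin{itemize}
\item If $d\leq2(n-m)-2$, it is an exact sequence of \emph{abelian groups},
natural in $A$ (theorem~\ref{group}).
\item For $m=2$ and $d\leq2n-6$ the addition in the middle term is van der
Kallen's operation $*$. This proves Conjecture~1 of \cite{vdk}
(theorem~\ref{conjecture}).
\item If $d\leq2(n-m)-1$, the image of $\Row_l$ is a subgroup
(theorem~\ref{subgroup}). The case $m=2$, where the bound is $2n-5$, is the
main theorem of \cite{vdk}.
\item For $m=2$ and $d=2n-4$, the image of $\Row_1$ is a subgroup for all $A$
if and only if $n$ is even or $n=5$ (theorem~\ref{border}).
\end{itemize}

\section{The terms and their history}
All rings are commutative. By $\Um_{m,n}(A)$ we mean the set of $m$ by $n$
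matrices over $A$ with a right inverse, and $\Um_n=\Um_{1,n}$. The elementary
group $E_n(A)$ acts on the right, and $[M]$ is the orbit of $M$. The first map
in (\ref{seq}) takes $M$ to the block sum $I_l\perp M$, and $\Row_l$ keeps the
first $l$ rows. If those rows are $\mat{I_l&0}$, then the lower right block is
unimodular and column operations clear the lower left block. This gives
exactness.

We write $\sr(A)\leq r$ if for every unimodular row $(x,z_1,\ldots,z_r)$ there
is a unimodular row of the form $(z_1+c_1x,\ldots,z_r+c_rx)$. The same then
holds for longer rows \cite{vasrank}. The stable range dimension is $\sr(A)-1$,
so our assumption is $\sr(A)\leq d+1$.

\subsection{One row}
Extending work of Vaserstein for $n=3$, van der Kallen made $\Um_n(A)/E_n(A)$
into an abelian group, first for $d=n-1$ in \cite{vdkgroup} and then for
$d\leq2n-4$ in \cite{vdkmodule}. By \cite[3.2, 3.3]{vdk} the addition is
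determined by the rule
\begin{equation}\label{MS3}
[x,a_2,\ldots,a_n]+[1-x,a_2,\ldots,a_n]=[x(1-x),a_2,\ldots,a_n].
\end{equation}
Our construction recovers this group as the case $m=1$.

\subsection{Two rows}\label{star}
Let $n\geq4$ and $d\leq2n-5$. According to \cite[4.5]{vdk}, any two orbits in
$\Um_{2,n}(A)$ have representatives $M=\mat{X&Y&Z}$ and $N=\mat{I-X&Y&Z}$,
with $X$, $Y$ of size two by two and $X$ of trace zero. Moreover
$$T=\mat{X(I-X)&(I-X)Y+YX&Z}$$
is then unimodular. Van der Kallen writes $[T]=[M]*[N]$. Without knowing whether
$[T]$ depends on the representatives, he deduces that the image of $\Row_1$ is a
subgroup \cite[4.11]{vdk}. For noetherian $\Q$-algebras of dimension $n-1$ that
had been found by Bhatwadekar and Raja Sridharan \cite{BS}, by means of Euler
classes. His conjecture is that for $d\leq2n-6$ the operation $*$ is well
defined and is the abelian group law that topology leads one to expect.

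\subsection{Borsuk's construction}
The topological model is due to Borsuk \cite{Borsuk}. To add two maps, one
deforms them until at each point at least one of them takes the base value.
Asok and Fasel \cite{AF} have carried this over to $\mathbb A^1$-homotopy theory.
For a smooth algebra over a field, Fasel \cite[2.1]{Fasel} identified
$\Um_{m,n}(A)/E_n(A)$ with a set of naive homotopy classes, and Lerbet
\cite{Lerbet} showed that for $m=1$ the motivic group law is van der Kallen's.
These comparisons rest on homotopy invariance, which is not available for
general rings.

We follow Borsuk directly on $\Spec A$. Put $k=n-m$. We cover $\Spec A$ by two
open sets, with $M$ trivial on the first and $N$ trivial on the second, and we
patch $N$ on the first with $M$ on the second. The main point is
proposition~\ref{shrink}. It allows us to shrink the first open set, without
losing the trivialization of $N$ on its complement, until in the limit the
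stable rank has dropped by $k$. The classical stability theorems for $K_1$ and
$K_2$ then show that the choices do not matter.

\section{Trivializations}
From now on $m\geq1$, $k=n-m\geq2$ and $e=\mat{I_m&0}$. The Steinberg group
$\St_n(R)$, with generators $x_{ij}(a)$, acts on $\Um_{m,n}(R)$ through $E_n(R)$.
The kernel of $\St_n(R)\to E_n(R)$ is $K_2(n,R)$, and the kernel of
$\St_n(R)\to\St_n(R/J)$ is $\St_n(R,J)$. The functors $\St_n$ and $\Um_{m,n}$
commute with direct limits. We use the same letter for an element and for its
image over a localization.

\begin{notation}
A \emph{trivialization} of $M$ over $R$ is an $\alpha\in\St_n(R)$ with
$M=e\alpha$. If there is one, $M$ is \emph{trivial} over $R$. Let $P(R)$ be the
subgroup of $\St_n(R)$ generated by the $x_{ij}(a)$ with $i>m$. It fixes $e$.
\end{notation}

\begin{lemma}\label{row}
Let $i<n$ and let $\mathbf v\in R^n$ be congruent modulo an ideal $J$ to the
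standard basis row $e_i$. If $(v_i,\ldots,v_{n-1})$ is unimodular, then
$\mathbf v$ is taken to $e_i$ by an element of $\St_n(R,J)$ that is a product of
generators $x_{pq}(a)$ with $p\geq i$. This element fixes $e_1,\ldots,e_{i-1}$.
\end{lemma}
\paragraph{Proof}
Add to $v_n$ a combination of $v_i,\ldots,v_{n-1}$ with coefficients in $J$, so
that $v_i+v_n=1$. Then $x_{ni}(1)x_{in}(-v_n)x_{ni}(-1)$ changes $(v_i,v_n)$ into
$(1,0)$. Clear the other entries with the $x_{ij}(-v_j)$.\qed

We quote three stability theorems.
\begin{itemize}
\item[K1] If $\sr(R)<k$, then a matrix in $GL_k(R)$ that is stably elementary
lies in $E_k(R)$ (Vaserstein \cite{vasstab}).
\item[K2] If $\sr(R)<k$, then $K_2(k,R)\to K_2(n,R)$ is onto (Dennis,
Vaserstein; see \cite{ST}).
\item[K3] If $J$ lies in the Jacobson radical and $n\geq3$, then
$K_2(n,R)\cap\St_n(R,J)$ is generated by Dennis--Stein symbols, which are words
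in the $x_{12}(a)$ and $x_{21}(a)$ (Stein and Dennis \cite[Theorem 2.1]{SD}).
\end{itemize}
Renumbering the indices, we see that the groups $K_2(n,R)$ in K2 and
$K_2(n,R)\cap\St_n(R,J)$ in K3 are contained in $P(R)$.

\begin{lemma}\label{stable}
\textup{(a)} If $\sr(R)\leq k$, every $M\in\Um_{m,n}(R)$ is trivial.

\textup{(b)} If $\sr(R)\leq k-1$, the stabilizer of $e$ in $\St_n(R)$ is $P(R)$.

\textup{(c)} Let $J$ lie in the Jacobson radical. Then $\St_n(R,J)$ is transitive
on the matrices congruent to $e$ modulo $J$, and the stabilizer of $e$ in
$\St_n(R,J)$ is contained in $P(R)$.
\end{lemma}
\paragraph{Proof}
(a) Treat the rows in turn, using that $E_p(R)$ is transitive on $\Um_p(R)$ for
$p>\sr(R)$.

(b) Let $\omega$ fix $e$. Multiplying by an element of $P(R)$, we may assume that
its matrix is $I_m\perp D$. By K1 we may further assume $D=I_k$. Now use K2.

(c) For transitivity apply lemma~\ref{row} to rows $1,\ldots,m$ in turn.
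If $\omega\in\St_n(R,J)$ fixes $e$, apply that lemma to rows $m+1,\ldots,n-1$ of
its matrix. The last diagonal entry is then $1$, and the rest of the last row is
cleared by generators $x_{nj}(a)$ with $a\in J$. We have multiplied only by
elements of $P(R)\cap\St_n(R,J)$, so K3 finishes the proof.\qed

\begin{remark}\label{lift}
A trivialization of $N\in\Um_{m,n}(A)$ over $A/f=A/fA$ lifts to a trivialization
over $A_g$, for some $g$ comaximal with $f$. Indeed, by (c) it lifts to
$(1+fA)^{-1}A$, which is the direct limit of these $A_g$.
\end{remark}

\section{Patching}
This section needs no condition on $d$. A \emph{path} over $R$ is a matrix
$\gamma(t)\in E_n(R[t])$ with $\gamma(0)=I$. Two paths are \emph{homotopic} if
they are $H(0,t)$ and $H(1,t)$, where $H(s,t)\in E_n(R[s,t])$, $H(s,0)=I$, and
$H(s,1)$ does not depend on $s$. The paths homotopic to $I$ form a normal subgroup
of the group of paths, and its cosets are the homotopy classes. Call the quotient
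$\Gamma(R)$.

To a word $\prod x_{i_\nu j_\nu}(a_\nu)$ we attach the path
$\prod e_{i_\nu j_\nu}(ta_\nu)$. Clearly:
\begin{itemize}
\item[H] If $w(s)$ is a word over $R[s]$ whose matrix does not depend on $s$,
then $w(0)$ and $w(1)$ have homotopic paths.
\end{itemize}
Apply this to $[x_{ij}(sa),x_{jp}(b)]x_{ip}(-sab)$, and note that the other
Steinberg relations hold already for the paths. We get a homomorphism
$\St_n(R)\to\Gamma(R)$. Write $\gamma\approx\gamma'$ if $\gamma$ and $\gamma'$
have the same image. In that case they also have the same matrix.

\begin{lemma}\label{onto}
The map $\St_n(R)\to\Gamma(R)$ is onto.
\end{lemma}
\paragraph{Proof}
Given a path $\gamma(t)=\prod e_{i_\nu j_\nu}(a_\nu(t))$, put
$H_0(u,t)=\prod e_{i_\nu j_\nu}(ua_\nu(t))$ and $H(u,t)=H_0(u,t)H_0(u,0)^{-1}$.
Then $H(0,t)=H(u,0)=I$ and $H(1,t)=\gamma(t)$, while $H(t,1)$ is the path of a
word. The homotopies $H(t+s-st,t)$ and $H(t,t+s-st)$ join $H(t,t)$ to both
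paths.\qed

We use two results of Suslin, valid for $n\geq3$; see \cite[\S3]{Suslin} or
\cite[VI.2]{Lam}.
\begin{itemize}
\item[S1] If $\theta(t)$ is a path over $R_a$, then for large $p$ the path
$\theta(a^pt)$ is the image of a path over $R$.
\item[S2] A matrix $\delta(t)\in GL_n(R[t])$ with $\delta(0)=I$ is elementary if
it is so locally on $\Spec R$.
\end{itemize}
The next lemma is Quillen's familiar argument.

\begin{lemma}\label{quillen}
Let $f,g\in A$ be comaximal.

\textup{(a)} Every path over $A_{fg}$ is $\lambda(t)\mu(t)^{-1}$, with $\lambda$
a path over $A_f$ and $\mu$ a path over $A_g$.

\textup{(b)} If $T(s)\in\Um_{m,n}(A[s])$ lies in $T(0)E_n(A_f[s])$ and in
$T(0)E_n(A_g[s])$, then $[T(0)]=[T(1)]$.
\end{lemma}
\paragraph{Proof}
For $p$ large choose $c\in g^pA$ with $1-c\in f^pA$.

(a) Let $\gamma$ be the path. By S1, $\gamma(ct)$ comes from a path over $A_f$.
Apply S1 also to the path $\gamma(v)^{-1}\gamma(v+t)$ over $A_g[v]_f$.
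By substitution, $\gamma(ct)^{-1}\gamma(t)$ comes from a path over $A_g$.

(b) Write $T(s)=T(0)\lambda(s)$ over $A_f[s]$. By S1 there are $q$ and a path
$\theta$ over $A[v]$ with image $\lambda(v)^{-1}\lambda(v+f^qt)$. The difference
$T(v)\theta(t)-T(v+f^qt)$ is killed by a power of $f$ and vanishes at $t=0$. So it
becomes zero when $t$ is multiplied by a power of $f$. Hence $[T(c)]=[T(1)]$ if $p$
is large. In the same way $[T(0)]=[T(c)]$.\qed

\begin{notation}
Let $f,g$ be comaximal. Let $M_1\in\Um_{m,n}(A_f)$, $M_2\in\Um_{m,n}(A_g)$ and
$\gamma\in\St_n(A_{fg})$ satisfy $M_1\gamma=M_2$. By the two lemmas,
$\gamma\approx\lambda\mu^{-1}$ with $\lambda\in\St_n(A_f)$, $\mu\in\St_n(A_g)$.
Then $M_1\lambda$ and $M_2\mu$ agree over $A_{fg}$, so they define a matrix
$T\in\Um_{m,n}(A)$. We put $\br{M_1,\gamma,M_2}=[T]$.
\end{notation}

\begin{proposition}\label{patch}
The orbit $\br{M_1,\gamma,M_2}$ does not depend on $\lambda$ and $\mu$.
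If $M_1\gamma_1=e$, $e\gamma_2=M_2$ and $\pi\in P(A_{fg})$, then
\begin{equation}\label{P}
\br{M_1,\gamma_1\pi\gamma_2,M_2}=\br{M_1,\gamma_1\gamma_2,M_2}.
\end{equation}
\end{proposition}
\paragraph{Proof}
First take a path $\gamma(t)$ with $M_1\gamma(1)=M_2$. Split it as in
\ref{quillen}(a) and patch $M_1\lambda(1)$ with $M_2\mu(1)$. If $\lambda',\mu'$ is
another splitting, then $\lambda^{-1}\lambda'$ and $\mu^{-1}\mu'$ patch to a
matrix $\delta(t)$, which is elementary by S2. The two results differ by
$\delta(1)$. So the path determines an orbit.

Next let $\gamma(s,t)$ be a path over $A_{fg}[s]$ with $M_1\gamma(s,1)=M_2$.
Patching over $A[s]$ yields a matrix $T(s)$ to which \ref{quillen}(b) applies.
So $\gamma(0,t)$ and $\gamma(1,t)$ determine the same orbit. In particular
homotopic paths do, which is the first claim. For the second, write $\pi$ as a word
in the generators of $P$ and multiply all arguments by $s$. The resulting word
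$\pi(s)$ fixes $e$, and we use the path of $\gamma_1\pi(s)\gamma_2$.\qed

The following rules are now clear from the definition. The bracket depends on
$\gamma$ only up to $\approx$. For $\lambda\in\St_n(A_f)$, $\mu\in\St_n(A_g)$ and
$T\in\Um_{m,n}(A)$ we have
\begin{equation}\label{rules}
\br{M_1,\lambda\gamma\mu^{-1},M_2}=\br{M_1\lambda,\gamma,M_2\mu},\qquad
\br{T,1,T}=[T].
\end{equation}
Exchanging $f$ and $g$, we have $\br{M_1,\gamma,M_2}=\br{M_2,\gamma^{-1},M_1}$.
The bracket is unchanged if $f$ and $g$ are replaced by multiples that are still
comaximal. It commutes with ring homomorphisms and with both maps in (\ref{seq}).

\section{Lowering the stable rank}
As usual, $V(\ldots)$ and $D(a)$ denote closed and principal open subsets of
$\Spec A$. The next lemma iterates Vaserstein's device, used in \cite[3.2]{vdk},
of applying the stable range condition to two rows at once.

\begin{lemma}\label{extend}
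Let $r\geq1$ and $\sr(A)\leq k+r$. Let $\beta$ be a trivialization of
$N\in\Um_{m,n}(A)$ over $A/h$. Let $x\in A$ and $\mathbf z\in A^r$ satisfy
$V(x,\mathbf z)\subset V(h)$. Then there are $\mathbf z'\equiv\mathbf z\bmod xA$
and $a\in A$ such that $V(h)\cup V(\mathbf z')\subset D(a)$ and $\beta$ lifts to
a trivialization of $N$ over $A_a$.
\end{lemma}
\paragraph{Proof}
Lifting $\beta$ to $\St_n(A)$ and moving $N$, we may assume $\beta=1$, so that
$N\equiv e\bmod h$. Let $1\leq i\leq m$. Suppose that, after changing $\mathbf z$
modulo $x$, we have $a$ with $V(h)\cup V(\mathbf z)\subset D(a)$ and
$\epsilon\in\St_n(A_a,hA_a)$ such that $N\epsilon$ begins with the rows
$e_1,\ldots,e_{i-1}$. For $i=1$ take $a=1$, $\epsilon=1$. We show how to gain one
more row.

Let $\mathbf v$ be row $i$ of $N\epsilon$. Then $\mathbf v\equiv e_i\bmod h$, and
$(v_i,\ldots,v_n)$ is unimodular over $A_a$. Choose $p$ and $y_j\in A$ with image
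$a^pv_j$, and put $\mathbf y=(y_i,\ldots,y_{n-1})$. We claim that
$$(ahxy_n,\ \mathbf y,\ \mathbf z)$$
is unimodular over $A$. A prime containing $\mathbf y$ and $\mathbf z$ lies in
$D(a)$. So it does not contain $y_n$. It does not contain $h$, because
$v_i\equiv1\bmod h$. Therefore it does not contain $x$ either.

The row $(\mathbf y,\mathbf z)$ has at least $k+r$ entries. So we can make it
unimodular by adding multiples of $ahxy_n$. The change in $\mathbf y$ is effected
by multiplying $\epsilon$ by generators $x_{nj}(c)$ with $c\in hA_a$, and these do
not disturb the earlier rows. The row $\mathbf z$ is unchanged modulo $x$ and modulo
$a$, so our conditions on it persist.

Now $V(\mathbf y)$ meets neither $V(\mathbf z)$ nor $V(h)$. Choose $b$ in the ideal
$(\mathbf y)$ with $V(h)\cup V(\mathbf z)\subset D(b)$, and replace $a$ by $ab$.
Then $(v_i,\ldots,v_{n-1})$ is unimodular over $A_a$, and lemma~\ref{row} takes
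$\mathbf v$ to $e_i$.\qed

\begin{proposition}\label{shrink}
Let $r\geq1$, $\sr(A)\leq k+r$ and $f\in A$. For $j=1,\ldots,p$ let $h_j\in fA$,
and let $\beta_j$ be a trivialization of $N_j\in\Um_{m,n}(A)$ over $A/h_j$.
Call $s\in A$ \emph{allowed} if each $\beta_j$ lifts to a trivialization of $N_j$
over $A/h_js$.

\textup{(a)} Given finitely many matrices in $\Um_{m',n'}(A_f)$, where
$n'-m'\geq r$, there is an allowed $s$ such that they are all trivial over $A_{fs}$.

\textup{(b)} If $r=k-1$ and $\omega\in\St_n(A_f)$ fixes $e$, there is an allowed
$s$ with $\omega\in P(A_{fs})$.
\end{proposition}
\paragraph{Proof}
Every countable subring of $A$ lies in a countable subring of stable rank at most
$k+r$. Indeed, for each of its unimodular rows of length $k+r+1$, adjoin
coefficients that shorten the row and a right inverse of the result; then iterate.
So $A$ is a directed union of such subrings. Our data are defined over one of them,
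and we may assume that $A$ is countable.

We construct allowed elements $s_0=1,s_1,\ldots$, each dividing the next, such that
$B=\varinjlim A_{fs_i}$ has $\sr(B)\leq r$. Both claims then follow from
lemma~\ref{stable} for $B$.

List the rows $(x,\mathbf z)\in A^{1+r}$ so that each occurs infinitely often.
Suppose we have $s_i$, together with lifts of the $\beta_j$ to $A/h_js_i$.
If the $i$-th row $(x,\mathbf z)$ is not unimodular over $A_{fs_i}$, put
$s_{i+1}=s_i$. Otherwise $V(x,\mathbf z)\subset V(h_js_i)$ for all $j$.
Apply lemma~\ref{extend} successively to $N_1,\ldots,N_p$, with $h=h_js_i$, to get
elements $a_1,\ldots,a_p$. At step $j$ use the current $\mathbf z$, and use
$a_1\cdots a_{j-1}x$ in place of $x$. This is permitted because
$V(\mathbf z)\subset D(a_1\cdots a_{j-1})$, and it preserves that inclusion.

We end with $\mathbf z'\equiv\mathbf z\bmod xA$ and
$V(\mathbf z')\subset D(a_1\cdots a_p)$. Choose $u\in(\mathbf z')$ with
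$u\equiv1\bmod a_1\cdots a_p$, and put $s_{i+1}=us_i$. Then
$V(h_js_{i+1})\subset D(a_j)$, so the trivialization of $N_j$ over $A_{a_j}$ induces
one over $A/h_js_{i+1}$. Thus $s_{i+1}$ is allowed. Also $\mathbf z'$ is unimodular
over $A_{fs_{i+1}}$.

A unimodular row of length $r+1$ over $B$ is, up to a unit, the image of a row over
$A$ that is unimodular over $A_{fs_i}$ for all large $i$. That row has been
shortened at some stage. Hence $\sr(B)\leq r$.\qed

\begin{corollary}\label{cover}
Let $d\leq2k-1$. Given finitely many matrices in $\Um_{m,n}(A)$, there are
comaximal $f,g$ such that all of them are trivial over both $A_f$ and $A_g$.
\end{corollary}
\paragraph{Proof}
Use (a) with $r=k$ and $f=h_j=1$, letting the given matrices serve also as the
$N_j$. They become trivial over $A_s$ and over $A/s$. Apply remark~\ref{lift}.\qed

\section{The group law and the image of $\Row_l$}
Let $M,N\in\Um_{m,n}(A)$. A \emph{separation} of $M$ and $N$ consists of comaximal
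$f,g$, a trivialization $\alpha$ of $M$ over $A_f$, and a trivialization $\beta$ of
$N$ over $A_g$. Its \emph{value} is
$$S(f,\alpha;g,\beta)=\br{N,\beta^{-1}\alpha,M}.$$

\begin{proposition}\label{unique}
If $d\leq2k-2$, all separations of $M$ and $N$ have the same value.
\end{proposition}
\paragraph{Proof}
\emph{Step 1. The value depends on $(g,\beta)$ only through the image $\bar\beta$ of
$\beta$ in $\St_n(A/f)$.} Let $(g',\beta')$ have the same image. Over
$B=(1+fA)^{-1}A$ the element $\beta'\beta^{-1}$ fixes $e$ and lies in $\St_n(B,fB)$.
By \ref{stable}(c) it lies in $P(B)$. So it lies in $P(A_{g''})$ for some multiple
$g''$ of $gg'$ that is comaximal with $f$. Apply (\ref{P}) for the pair $f,g''$.

\emph{Step 2. The value does not depend on $\alpha$.} Let $\alpha'$ be another
choice. Apply \ref{shrink}(b) with $N_1=N$, $h_1=f$, $\beta_1=\bar\beta$ and
$\omega=\alpha'\alpha^{-1}$. With remark~\ref{lift} we get $s$ such that
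$\omega\in P(A_{fs})$, an element $g'$ comaximal with $fs$, and a trivialization
$\beta'$ of $N$ over $A_{g'}$ that lifts $\bar\beta$. By step~1,
$$S(f,\alpha;g,\beta)=S(f,\alpha;g',\beta')=S(fs,\alpha;g',\beta'),$$
and likewise for $\alpha'$. By (\ref{P}) the last term is the same for $\alpha$ and
$\alpha'$.

\emph{Step 3.} By symmetry the value does not depend on $\beta$ either. Two choices
of $g$ may be replaced by their product, so the value depends only on $f$. Write it
$S(f)$. It is defined whenever $M$ is trivial over $A_f$ and $N$ is trivial over
$A/f$. If $S(f)$ and $S(fs)$ are both defined, they are equal, as one sees by taking
$g$ comaximal with $fs$.

Let $S(f_1)$ and $S(f_2)$ be defined. Apply \ref{shrink}(a) with $r=k$, $f=1$,
$N_1=N_2=N$ and $h_j=f_j$. We find $s$ such that $M$ is trivial over $A_s$ and $N$ is
trivial over $A/f_1s$ and over $A/f_2s$. Then all terms in
$$S(f_1)=S(f_1s)=S(s)=S(f_2s)=S(f_2)$$
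are defined, and the equalities hold.\qed

\begin{theorem}\label{group}
Let $1\leq m\leq n-2$ and let $A$ be a commutative ring of stable range dimension at
most $2(n-m)-2$. There is a unique group structure on $\Um_{m,n}(A)/E_n(A)$ such that
\begin{equation}\label{add}
\br{M_1,\gamma_1\gamma_2,M_2}=\br{M_1,\gamma_1,e}+\br{e,\gamma_2,M_2}
\end{equation}
for all comaximal $f,g$, whenever $M_1\gamma_1=e$ and $e\gamma_2=M_2$ over $A_{fg}$.
It is abelian, has neutral element $[e]$, and is natural in $A$. The sequence
\textup{(\ref{seq})} is an exact sequence of abelian groups.
\end{theorem}
\paragraph{Proof}
Separations exist by corollary~\ref{cover}. Let $[M]+[N]$ be their common value.
If $\epsilon\in\St_n(A)$, then by (\ref{rules}) the value is unchanged when
$M,\alpha$ are replaced by $M\epsilon,\alpha\epsilon$. The same goes for $N$. So we
have an operation on orbits. It is commutative by the symmetry of the bracket.

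To prove (\ref{add}), write $\gamma_i\approx\lambda_i\mu_i^{-1}$. Let $N$ be patched
from $M_1\lambda_1$ and $e\mu_1$, and $M$ from $e\lambda_2$ and $M_2\mu_2$. The right
hand side is $[N]+[M]$. By (\ref{rules}) the left hand side is
$\br{N,\mu_1^{-1}\lambda_2,M}$, which is the value of a separation of $M$ and $N$.

Let $\Omega_{f,g}$ be the stabilizer of $e$ in $\St_n(A_{fg})$, and define
$$\partial:\Omega_{f,g}\to\Um_{m,n}(A)/E_n(A),\qquad
\partial(\omega)=\br{e,\omega,e}.$$
By (\ref{add}) it takes products to sums, and $\partial(1)=[e]$. If $M=e\alpha$ over
$A_f$ and $M=e\beta$ over $A_g$, then $[M]=\partial(\alpha\beta^{-1})$. By
corollary~\ref{cover}, any three orbits thus lie in the image of a single $\partial$.
The group axioms follow from those in $\Omega_{f,g}$, and uniqueness follows as well.

Ring homomorphisms and the maps in (\ref{seq}) preserve separations and their
values, so they induce group homomorphisms.\qed

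\begin{theorem}\label{subgroup}
Let $1\leq l<m\leq n-2$ and let $A$ be a commutative ring of stable range dimension at
most $2(n-m)-1$. Then the image of
$\Row_l:\Um_{m,n}(A)/E_n(A)\to\Um_{l,n}(A)/E_n(A)$ is a subgroup.
\end{theorem}
\paragraph{Proof}
The target is a group by theorem~\ref{group}. The map $\partial$ for $m$ rows is
still defined, and $\Row_l\circ\partial$ is a restriction of the map $\partial$ for
$l$ rows. So $\Row_l\circ\partial$ is a homomorphism. By corollary~\ref{cover}, any two
elements of the image of $\Row_l$ lie in the image of one such homomorphism.\qed

\section{The operation $*$}
We now compute sums by a formula.

\begin{proposition}\label{formula}
Let $n\geq2m$ and $d\leq2k-2$. Let $X$, $Y$ be $m$ by $m$ matrices and put $X'=I-X$.
Assume that $f=\det X$ and $g=\det X'$ are comaximal and that $T=\mat{XX'&Y&Z}$ is in
$\Um_{m,n}(A)$. Then $M=\mat{X&YX'&Z}$ and $N=\mat{X'&YX&Z}$ are unimodular and
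$[T]=[M]+[N]$.
\end{proposition}
\paragraph{Proof}
For an $m$ by $m$ matrix $C$ put $u(C)=\prod x_{i,m+j}(c_{ij})$ and
$v(C)=\prod x_{m+i,j}(c_{ij})$. These are additive in $C$. For invertible $C$ put
$$w(C)=u(C)v(-C^{-1})u(C),\qquad h(C)=w(C)w(-I).$$
The matrix of $h(C)$ is $C\perp C^{-1}\perp I_{n-2m}$. So $T=Nh(X)$ over $A_f$ and
$T=Mh(X')$ over $A_g$.

Over $A_f$ the matrix $M$ has the trivialization $\alpha$ that is $h(X)$ followed by
the appropriate product of generators $x_{ij}(a)$ with $i\leq m<j$. Over $A_g$ the
matrix $N$ has the similar trivialization $\beta$, starting with $h(X')$. In
particular $M$ and $N$ are unimodular. By (\ref{rules}) it suffices to show that
$\beta^{-1}\alpha\approx h(X)h(X')^{-1}$ over $A_{fg}$, or
$\alpha h(X')\approx\beta h(X)$. Whatever $Y$ and $Z$ are, both sides have the matrix
$$\mat{XX'&Y&Z\\0&(XX')^{-1}&0\\0&0&I}.$$
Replace $Y,Z$ by $sY,sZ$ and apply H to the quotient of the two sides. It remains to
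show that $h(X)h(X')\approx h(X')h(X)$.

This is the usual proof of the Steinberg relation \cite[\S9]{Milnor}. We have
$$w(C)v(D)\approx u(-CDC)w(C),\qquad v(D)w(C)\approx w(C)u(-CDC)$$
by H, since the matrices agree and there is equality for $D=0$. Taking $C=-I$, $D=I$
in the first relation gives $w(-I)\approx v(I)u(-I)v(I)$. Therefore
\begin{align*}
w(X)w(-I)w(X')&\approx u(-X^2)\,w(X)\,u(-I)\,w(X')\,u(-X'^2)\\
&=u(XX')\,v(-X^{-1}-X'^{-1})\,u(XX')=w(XX').
\end{align*}
So $h(X)h(X')\approx h(XX')$, which is symmetric in $X$ and $X'$.\qed

For $m=1$ this gives (\ref{MS3}), after one column operation on each of $M$ and $N$.
So our group of rows is van der Kallen's.

\begin{theorem}\label{conjecture}
Let $n\geq4$ and $d\leq2n-6$. The operation $*$ of \textup{\ref{star}} is well defined
on $\Um_{2,n}(A)/E_n(A)$, and it is the abelian group law of
theorem~\textup{\ref{group}}.
\end{theorem}
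\paragraph{Proof}
Take $X,Y,Z,T$ as in \ref{star}. Since $X$ has trace zero, $\det X'=1+\det X$ and $X^2$
is a scalar matrix. Put $W=X'Y+YX$. By the proposition,
$$[T]=\left[\mat{X&WX'&Z}\right]+\left[\mat{X'&WX&Z}\right].$$
Using $YX^2=X^2Y$ one finds
$$WX'=Y-X(XY+YX'),\qquad WX=Y+X'(YX-Y-XY).$$
So column operations turn the two matrices into $\mat{X&Y&Z}$ and $\mat{X'&Y&Z}$.\qed

\begin{remark}
The sequence of pointed sets studied in \cite{vdk} is
$$0\to\MS_{n-1}(A)\to\Um_{2,n}(A)/E_n(A)\to\Um_n(A)/E_n(A)\to{\cal E}(A).$$
Let $A$ be a noetherian $\Q$-algebra of dimension $n-1$, with $n\geq7$ odd, so that it
is exact. It is then an exact sequence of abelian groups. Indeed, the Mennicke symbol
group $\MS_{n-1}(A)$ is a quotient group of $\Um_{n-1}(A)/E_{n-1}(A)$, so
theorem~\ref{group} covers the first two maps. The last map is the Euler class
homomorphism of \cite{BS}.
\end{remark}

\section{The borderline $d=2n-4$}
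The group of rows exists up to $d=2n-4$, whereas for $m=2$ theorem~\ref{subgroup}
stops at $2n-5$. We settle the remaining case.

\begin{theorem}\label{border}
Let $n\geq4$. If $n$ is even or $n=5$, the image of
$\Row_1:\Um_{2,n}(A)/E_n(A)\to\Um_n(A)/E_n(A)$ is a subgroup whenever $d\leq2n-4$.
For every odd $n\geq7$ there is a noetherian $\Q$-algebra of Krull dimension $2n-4$
for which this image is not closed under addition.
\end{theorem}
For even $n$ the map is onto, by an observation of Bass recalled in \cite[\S3]{vdk}.
The other cases take up the rest of the section.

\subsection{The case $n=5$}
Here we compose rows of length four by means of split octonions, an idea found in
Chintala's paper \cite{Chintala}.

\begin{lemma}\label{oct}
For $\mathbf p,\mathbf q\in\Um_4(R)$ there is $\mathbf u\in\Um_4(R)$ with the following
property. Over any $R$-algebra over which one of $\mathbf p,\mathbf q$ is trivial,
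$\mathbf u$ lies in the $E_4$-orbit of the other.
\end{lemma}
\paragraph{Proof}
View the split octonions as $R^4\times R^4$, with multiplicative norm
$(p,p')\mapsto p\cdot p'$ and unit $(e_1,e_1)$. The group $EO_8(R)$ is generated by the
maps that send $(p,p')$ to $(p\epsilon,p'(\epsilon^{-1})^t)$, to $(p,p'+pS)$ or to
$(p+p'S,p')$, where $\epsilon\in E_4(R)$ and $S$ is alternating.

Two octonions of norm one lie in the same $EO_8(R)$-orbit exactly when their first
components lie in the same $E_4(R)$-orbit. In one direction, use that rows with a
common right inverse lie in one orbit \cite[4.2]{vdk}. In the other, use that
$p\cdot p'=p\cdot p''=1$ implies $p''=p'+pS$ with $S=(p')^tp''-(p'')^tp'$.

Left and right multiplications by an octonion of norm one lie in $O_8(R)$, in which
$EO_8(R)$ is normal \cite{SK}. So multiplication induces an operation on
$\Um_4(R)/E_4(R)$. It is natural in $R$ and has $[e_1]$ as two-sided unit.
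Let $[\mathbf u]$ be the product of $[\mathbf p]$ and $[\mathbf q]$.\qed

Let $\sr(A)\leq7$ and let $M,N\in\Um_{2,5}(A)$ have first rows $\mathbf v,\mathbf w$.
We use \ref{shrink}(a) twice, with $m=1$, $k=4$, $r=3$, each time followed by
remark~\ref{lift}.

First take $N_1=\mathbf v$. We get comaximal $f,g$ with $N$ trivial over $A_g$ and
$\mathbf v$ trivial over $A_f$. So $M=(1\perp\mathbf p)\alpha$ with
$\mathbf p\in\Um_4(A_f)$ and $\alpha\in\St_5(A_f)$.

Next take $N_1=\mathbf w$ and $h_1=f$, and let $\beta_1$ be a trivialization of all of
$N$ over $A/f$. We get a multiple $f'$ of $f$ with $\mathbf p$ trivial over $A_{f'}$,
and $g'$ comaximal with $f'$ such that $\beta_1$ lifts to a trivialization of
$\mathbf w$ over $A_{g'}$. Hence $N=(1\perp\mathbf q)\beta$ with
$\beta\in\St_5(A_{g'})$ and $\mathbf q\equiv e_1\bmod f$. Inverting $q_1$, we see that
$\mathbf q$ is trivial over $A_{g''}$ for a multiple $g''$ of $g'$ that is comaximal
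with $f$.

Apply lemma~\ref{oct} over $A_{fg'}$. There are words $\pi_1,\pi_2$, not involving the
index $1$, with
$$(1\perp\mathbf u)\pi_1=1\perp\mathbf p\ \text{ over }A_{fg''},\qquad
(1\perp\mathbf q)\pi_2=1\perp\mathbf u\ \text{ over }A_{f'g'}.$$
Patch over the ring $A_{g'}$, for the pair $f,g''$. This gives
$\pi_1\alpha\approx\lambda\mu^{-1}$ and $T\in\Um_{2,5}(A_{g'})$, where
$T=(1\perp\mathbf u)\lambda$ over $A_{fg'}$ and $T=M\mu$ over $A_{g''}$.
Let $\mathbf t$ be the first row of $T$.

For the pair $f',g'$ form the orbit $\br{N,\beta^{-1}\pi_2\lambda,T}$. By (\ref{P}) and
(\ref{add}) for rows, its image under $\Row_1$ is
$$\br{\mathbf w,\beta^{-1},e_1}+\br{e_1,\lambda,\mathbf t}.$$
The first term is $[\mathbf w]$. The second is already defined for the pair $f,g'$, so
it may be computed for the pair $f,g''$. There it equals
$\br{e_1,\pi_1\alpha,\mathbf v}=\br{e_1,\alpha,\mathbf v}=[\mathbf v]$.
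So the image of $\Row_1$ is closed under addition.

Inverses are handled as in \cite[4.11]{vdk}. If $\sum a_ib_i=1$, then
$$-[a_1,\ldots,a_5]=[-a_1,a_2,\ldots,a_5]+[b_1^2,a_2,\ldots,a_5]$$
by \cite[3.5]{vdkmodule}. If $[a_1,\ldots,a_5]$ is in the image, so is the first
summand, by changing the sign of a column. The second is in the image by
\cite[4.9]{vdk}.\qed

\subsection{Odd $n\geq7$ other than $9$}
In this subsection and the next, cohomology has coefficients $\Z/2$.
Put $k=n-2$. The space $\Um_{2,n}(\R)$ is homotopy equivalent to the Stiefel manifold of
two-frames, which the first row fibres over $S^{k+1}$ with fibre $S^k$. As $k$ is odd, its
$(k+1)$-skeleton is $K=S^k\cup_2e^{k+1}$. The class $\xi$ of degree $k$ restricts to the
generator on the fibre, and $\Sq^1\xi$ is the nonzero class coming from the base.

Realize $X=(K\times *)\cup(*\times K)\cup(S^k\times S^k)$ as a finite simplicial complex
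in a euclidean space. Let $A$ be the ring of functions $p/q$ on $X$, with $p,q$ real
polynomials and $q$ nowhere zero on $X$. The Zariski closure of $X$ is a finite union of
affine subspaces, so $A$ is noetherian of dimension $2k$. It is dense in $C(X)$. So there
are $M_1,M_2\in\Um_{2,n}(A)$ homotopic to the two projections $X\to K\to\Um_{2,n}(\R)$.

Suppose $\Row_1[T]=\Row_1[M_1]+\Row_1[M_2]$. Restrict to the rings of continuous functions
on subcomplexes, where orbits of rows are homotopy classes \cite[7.7]{vdkmodule}.
On $K\times *$ the first row of $T$ is homotopic to that of $M_1$. So $\Sq^1T^*\xi\neq0$
there, and $T^*\xi$ is nonzero on $S^k\times *$. Likewise it is nonzero on $*\times S^k$.
On $S^k\times S^k$ the first row of $T$ is null homotopic, so $T$ deforms into the fibre.
We obtain a map $S^k\times S^k\to S^k$ of odd degree on both factors. Its Hopf
construction has odd Hopf invariant. As $k\neq1,3,7$, this contradicts Adams'
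theorem \cite{Adams}.\qed

\subsection{The case $n=9$}
Since $S^7$ is an $H$-space, we use complex points and $S^{15}$ instead. Transcendental
parameters keep the Krull dimension down. Let $F=\C(a_1,\ldots,a_8,a_1',\ldots,a_8')$ and put
$$c_i=1-t_i+a_it_i,\qquad \rho_r=\prod_{i=1}^rt_i(1-t_i).$$
Note that $t_i(1-t_i)$ is a unit modulo $c_i$.

Let $H\subset\Mat_3\times\mathbb A^6$ be the hypersurface $(\det G-1)\rho_6=0$ over $F$,
where $G=(g_{ij})$. On $H$ the function $\det G-1$ lies in the ideal $(c_1,\ldots,c_6)$.
Write it as $\sum_{i=1}^3(c_{2i-1}b_{2i}-c_{2i}b_{2i-1})$. As in \cite[4.9]{vdk}, the matrix
$$\mat{g_{11}&g_{12}&g_{13}&c_1&\cdots&c_6\\ g_{21}&g_{22}&g_{23}&b_1&\cdots&b_6}$$
is unimodular, because its ideal of two by two minors contains $\det G$ and $\det G-1$.
Call its first row $\mathbf v$.

Let $\Sigma\subset\mathbb A^8$ be given by $\rho_8=0$. Choose a matrix
$G=1\perp\left(\begin{smallmatrix}c_7&c_8\\ *&*\end{smallmatrix}\right)$ over $F[t_7,t_8]$
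with determinant $1$ modulo $t_7(1-t_7)t_8(1-t_8)$. Together with $t_1,\ldots,t_6$ it
defines a closed embedding $\Sigma\to H$. On $\Sigma$ the row $\mathbf v$ starts with $1$,
so it is trivial. Let $o\in\Sigma$ be the origin. Define $H',\Sigma',o',\mathbf v'$ in the
same way with the $a_i'$. Let $A$ be the coordinate ring of
$$(H\times o')\cup(o\times H')\cup(\Sigma\times\Sigma')\subset H\times H'.$$
It has dimension $14$, and $[\mathbf v]$, $[\mathbf v']$ lie in the image of $\Row_1$.

Suppose $\Row_1[T]=[\mathbf v]+[\mathbf v']$. Then the first row of $T$ lies in the orbit of
$\mathbf v$ on $H\times o'$ and in that of $\mathbf v'$ on $o\times H'$. On
$\Sigma\times\Sigma'$ it is trivial, so there $[T]=[1\perp\mathbf u]$ for a row $\mathbf u$
of length $8$. At the point $(o,o')$ the matrix $T$ is trivial. All this is expressed by
finitely many identities, which hold over $\C[a,a',1/\Delta]$ for some nonzero polynomial
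$\Delta$. Choose a product $\TT$ of sixteen circles about $0$ on which one monomial of
$\Delta$ dominates the sum of the others. We may then let $(a,a')$ range over $\TT$.
Let $\tau_i,\tau_i'\in H^1(\TT)$ be the classes of the circles.

The space $\Um_{2,9}(\C)$ is homotopy equivalent to an $S^{15}$-bundle over $S^{17}$. It has
a class $\xi$ of degree $15$ that restricts to the generator on the fibre, and $\Sq^2\xi$ is
the pullback of the generator of the base. Put $\II=[0,1]$. Then $T$ is defined on the
$30$-dimensional product of spheres $Z=\partial\II^8\times\partial\II^8\times\TT$, and there
$T^*\xi$ is pulled back from $S^{15}$, by $\mathbf u$. Let $\sigma,\sigma'$ be the classes of
the two $7$-spheres. Since $T$ is trivial at $(o,o')$, we have
$$T^*\xi=\sigma\theta+\sigma'\theta'+\sigma\sigma'\theta'',\qquad
\theta,\theta'\in H^8(\TT),\quad\theta''\in H^1(\TT).$$

We claim that $\theta=\tau_1\cdots\tau_8$. Consider the pair
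$$(L,K)=(\Mat_3(\C),SL_3(\C))\times(\II^6,\partial\II^6).$$
Then $K$ consists of points of $H$, so $T$ is defined on $K\times\TT$. The cohomology of
$(\Mat_3(\C),SL_3(\C))$ has a basis $y_4,y_6,y_9$, indexed by degree. Here $\Sq^2y_4=y_6$,
and $y_6$ is pulled back from $(\C^3,\C^3-0)$ by the first row. Let $\iota$ generate
$H^6(\II^6,\partial\II^6)$. The coboundary of $T^*\xi$ in the cohomology of $(L,K)\times\TT$
has the form
$$\iota\,(y_4\theta_6+y_6\theta_4+y_9\theta_1),\qquad\theta_i\in H^i(\TT).$$
Applying $\Sq^2$ gives $\iota y_6\theta_6$. This must be the pullback by $\mathbf v$ of the
generator for $(\C^9,\C^9-0)$. Each $c_i:(\II,\partial\II)\times S^1\to(\C,\C-0)$ has degree
$\pm1$, so that pullback is $\iota y_6\tau_1\cdots\tau_6$. Thus $\theta_6=\tau_1\cdots\tau_6$.

Now restrict along the map $(\II^8,\partial\II^8)\times\TT\to(L,K)\times\TT$ that extends our
embedding. Its matrix component factors through $(\Mat_2(\C),SL_2(\C))$. There $y_6$ and
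$y_9$ vanish, and $y_4$ is pulled back from $(\C^2,\C^2-0)$ by the first row, which is
$(c_7,c_8)$. Hence $\theta=\theta_6\tau_7\tau_8$, as claimed. In the same way
$\theta'=\tau_1'\cdots\tau_8'$.

Finally give $Z$ a stable framing. Its Kervaire form $\phi:H^{15}(Z)\to\Z/2$ satisfies
$\phi(x+y)=\phi(x)+\phi(y)+(xy)[Z]$. By Browder \cite[\S1]{Browder}, $\phi(x)$ is the
functional $\Sq^{16}$ of the stable composite $S^{30}\to Z_+\to K(\Z/2,15)$ given by the
framing and by $x$. If $x$ is pulled back from $S^{15}$, this is the mod $2$ Hopf invariant
of a stable map $S^{30}\to S^{15}$, which is zero by \cite{Adams}. In particular
$\phi(T^*\xi)=0$.

Each of $\sigma\theta$, $\sigma'\theta'$, $\sigma\sigma'\theta''$ is a product of classes
pulled back from spheres. So it is pulled back from $S^{15}$, and $\phi$ vanishes on it. The
product of the first two is the top class of $Z$, and their products with the third are zero.
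Hence $\phi(T^*\xi)=1$. This contradiction completes the proof of theorem~\ref{border}.\qed

\section{The bound for the group law}
For a finite complex $X$ the Banach algebra $C(X)$ has stable range dimension $\dim X$
\cite{vasrank}, and its orbit set is the set of homotopy classes $[X,\Um_{m,n}(\R)]$
\cite[\S6]{vdk}. This lets us test the bound in theorem~\ref{group}.

\begin{proposition}
If $k=n-m$ is even, there is no group structure on $\Um_{m,n}(A)/E_n(A)$ that is natural for
all rings of stable range dimension at most $2k-1$.
\end{proposition}
\paragraph{Proof}
Suppose there is one. By naturality for $\R\to C(X)$, the neutral element over $C(X)$ is
$[e]$. Let $i:S^k\to\Um_{m,n}(\R)$ send $\mathbf v$ to $I_{m-1}\perp\mathbf v$, and let
$p_1,p_2$ be the projections of $S^k\vee S^k$ onto $S^k$. The product of $[ip_1]$ and $[ip_2]$
restricts to $[i]$ on each sphere. It becomes trivial along the attaching map
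$S^{2k-1}\to S^k\vee S^k$ of the top cell of $S^k\times S^k$, because both factors do. So it
extends over $S^k\times S^k$.

The kernel of the extended matrix is a stably trivial oriented bundle of rank $k$, which is
the tangent bundle on each factor. The square of its Euler class is therefore $\pm8$ times the
top class. But that square is the top Pontryagin class, which is zero.\qed

For odd $k$ we make no claim about the sharpness of the bound in theorem~\ref{group}.

\begin{thebibliography}{99}
\bibitem{Adams} J. F. Adams, On the non-existence of elements of Hopf invariant one,
Ann. of Math. 72 (1960), 20--104.
\bibitem{AF} A. Asok and J. Fasel, Euler class groups and motivic stable cohomotopy,
J. Eur. Math. Soc. 24 (2022), 2775--2822.
\bibitem{BS} S. M. Bhatwadekar and Raja Sridharan, The Euler class group of a Noetherian
ring, Compositio Math. 122 (2000), 183--222.
\bibitem{Borsuk} K. Borsuk, Sur les groupes des classes de transformations continues,
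C. R. Acad. Sci. Paris 202 (1936), 1400--1403.
\bibitem{Browder} W. Browder, The Kervaire invariant of framed manifolds and its
generalization, Ann. of Math. 90 (1969), 157--186.
\bibitem{Chintala} V. Chintala, Two lives: Compositions of unimodular rows, arXiv:2101.03862.
\bibitem{Fasel} J. Fasel, Some remarks on orbit sets of unimodular rows,
Comment. Math. Helv. 86 (2011), 13--39.
\bibitem{vdkgroup} W. van der Kallen, A group structure on certain orbit sets of unimodular
rows, J. Algebra 82 (1983), 363--397.
\bibitem{vdkmodule} W. van der Kallen, A module structure on certain orbit sets of unimodular
rows, J. Pure Appl. Algebra 57 (1989), 281--316.
\bibitem{vdk} W. van der Kallen, From Mennicke symbols to Euler class groups,
arXiv:math/0010226.
\bibitem{Lam} T. Y. Lam, Serre's Problem on Projective Modules, Springer, 2006.
\bibitem{Lerbet} S. Lerbet, Motivic stable cohomotopy and unimodular rows, arXiv:2206.11688.
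\bibitem{Milnor} J. Milnor, Introduction to Algebraic $K$-theory, Ann. of Math. Studies 72,
Princeton, 1971.
\bibitem{SD} M. R. Stein and R. K. Dennis, $K_2$ of radical ideals and semi-local rings
revisited, in: Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer, 1973, 281--303.
\bibitem{Suslin} A. A. Suslin, On the structure of the special linear group over polynomial
rings, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 235--252.
\bibitem{SK} A. A. Suslin and V. I. Kopeiko, Quadratic modules and the orthogonal group over
polynomial rings, Zap. Nauchn. Sem. LOMI 71 (1977), 216--250.
\bibitem{ST} A. A. Suslin and M. S. Tulenbaev, Stabilization theorem for the Milnor
$K_2$-functor, Zap. Nauchn. Sem. LOMI 64 (1976), 131--152.
\bibitem{vasstab} L. N. Vaserstein, On the stabilization of the general linear group over a
ring, Mat. Sb. 79 (1969), 405--424.
\bibitem{vasrank} L. N. Vaserstein, Stable rank of rings and dimensionality of topological
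spaces, Funct. Anal. Appl. 5 (1971), 102--110.
\end{thebibliography}

\end{document}
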